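\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\osc}{osc}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2em}

\title{The optimal exponent in the gradient estimate\\ for complex Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On compact K\"ahler manifolds of dimension $n$, we determine how fast the gradient of a solution of the complex $k$-Hessian equation with density $h^k$ can grow with $\|\nabla h\|_{L^p}$, $n<p\le\infty$, when $h$ satisfies an entropy bound. The optimal exponent is the larger of $(1-\frac2k+\frac2n)/(1+\frac2n-\frac2p)$ and $1/(3-\frac{2n}p)$. This answers a question of Guo and Song \cite{GS26b}: the power in their estimate is optimal exactly when $k=n$. For $k<n$, their logarithmic factor is also unnecessary.
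\end{abstract}

\tableofcontents

\section{Introduction}
Let $(X,\omega)$ be a compact connected K\"ahler manifold of complex dimension $n$, and fix $2\le k\le n$. Let $\chi$ be a smooth real $(1,1)$-form, not necessarily closed. Write $\chi_u=\chi+\ddbar u$, and let $\Gamma_k$ be the cone of real $(1,1)$-forms $A$ with $A^j\wedge\omega^{n-j}>0$ for $1\le j\le k$. We consider smooth solutions of the complex $k$-Hessian equation
\begin{equation}\label{eq:main}
\chi_u^k\wedge\omega^{n-k}=h^k\omega^n,\qquad \chi_u\in\Gamma_k,\qquad \sup_Xu=0,
\end{equation}
where $h$ is smooth and positive. The case $k=n$ is the complex Monge--Amp\`ere equation. All norms on $X$ refer to the probability measure $dV=\omega^n/\int_X\omega^n$, and we put
\[
D_p=1+\|\nabla h\|_{L^p},\qquad n<p\le\infty.
\]

For the Monge--Amp\`ere equation, a gradient bound follows from Yau's second-order estimate \cite{Yau78}, which involves two derivatives of the density. B{\l}ocki \cite{Blo09} gave a direct estimate in terms of $\nabla h$. Guo, Phong and Tong \cite{GPT24} and Guo, Phong and Sturm \cite{GPS24} later replaced pointwise control of the first derivatives by integral control.

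For $k<n$, the gradient estimate was first obtained indirectly. Hou, Ma and Wu \cite{HMW10} bounded the complex Hessian by the square of the gradient, and Dinew and Ko{\l}odziej \cite{DK17} closed the argument with a Liouville theorem. Sz\'ekelyhidi \cite{Sze18} extended this method to Hermitian manifolds and to general concave equations. A blow-up argument does not give an explicit bound. Quantitative proofs have appeared only recently; see \cite{GS26a} and the account in the introduction of \cite{GS26b}.

The closest result to ours is due to Guo and Song, who work under the following hypothesis.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item $\chi\in\Gamma_k$ at every point of $X$.
\item For fixed $q>n$ and $K>0$, one has $\int_Xh^n\log^q(e+h)\,dV\le K$.
\end{enumerate}
\end{assumption}

They prove \cite[Theorem 1]{GS26b} that
\begin{equation}\label{eq:GS}
\|\nabla u\|_{L^\infty}\le C\bigl\{D_p\log^{n/p}(e+D_p)\bigr\}^{\frac{k}{k+2-2n/p}},\qquad n<p\le\infty.
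\end{equation}
They leave open whether the powers in \eqref{eq:GS} are optimal, and whether the logarithm is necessary.

\subsection{The optimal exponent}
Put
\begin{equation}\label{eq:theta}
\theta_1=\frac{1-\frac2k+\frac2n}{1+\frac2n-\frac2p},\qquad
\theta_n=\frac1{3-\frac{2n}p},\qquad
\theta=\max\{\theta_1,\theta_n\}.
\end{equation}
The exponent $\theta_1$ comes from concentration along a piece of a complex hypersurface, and $\theta_n$ from concentration at a point.

\begin{theorem}\label{thm:upper}
Suppose Assumption~\ref{ass} holds, and let $n<p\le\infty$. For every $\theta'>\theta$, each smooth solution of \eqref{eq:main} satisfies
\[
\|\nabla u\|_{L^\infty}\le C\,D_p^{\theta'}.
\]
The constant depends only on $X,\omega,\chi,k,q,K,p$ and $\theta'$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $(X,\omega)$ be any compact connected K\"ahler manifold, let $\chi=\omega$, and let $q>n$. There is $K=K(X,\omega,q)$ with the following property. For every $2\le k\le n$, $n<p\le\infty$ and $0<\theta'<\theta$, there is a sequence of smooth solutions of \eqref{eq:main} satisfying Assumption~\ref{ass} along which $D_p^{-\theta'}\|\nabla u\|_{L^\infty}\to\infty$.
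\end{theorem}

\begin{corollary}\label{cor}
Let $n<p\le\infty$.
\begin{enumerate}
\item If $k=n$, the power in \eqref{eq:GS} is optimal.
\item If $k<n$, the power in \eqref{eq:GS} is not optimal, and the logarithm can be deleted.
\end{enumerate}
\end{corollary}

For example, when $p=\infty$ the power $k/(k+2)$ is replaced by
\[
\theta=\max\Bigl\{1-\frac{2n}{k(n+2)},\ \frac13\Bigr\}.
\]
When $k=2$ and $n\ge4$, one has $\theta=\theta_n$ for all $p$.

For $k=n$, Theorem~\ref{thm:upper} is contained in \eqref{eq:GS}, and the new statement is Theorem~\ref{thm:lower}. Two finer points are not decided here: whether the logarithm in \eqref{eq:GS} is needed when $k=n$ and $p<\infty$, and whether $\theta'=\theta$ is allowed when $k<n$.

\subsection{The method}
In \cite{GS26b}, the derivative of $h$ is absorbed by two favorable terms: a large Hermitian form of rank one, and the Hessian of an auxiliary Monge--Amp\`ere potential of the kind introduced in \cite{GPT23}. We keep this scheme and the weight function of \cite{GS26a,GS26b}. The lower exponent requires two further ingredients.
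\begin{enumerate}
\item A better auxiliary potential. We solve a Monge--Amp\`ere equation in $n-1$ variables, whose Hessian multiplies the rank-one form. The remaining part of the source is bounded only in a mixed norm. It is handled by a $k$-Hessian equation, for which we prove an $L^\infty$ estimate by slicing along complex lines.
\item Finite differences in place of derivatives. A difference of $h$ is controlled both by $h\in L^n$ and by $\nabla h\in L^p$, so we can interpolate. We compare values of $u$ at nearby points, as in the method of Ishii and Lions \cite{IL90}. A third point at a larger distance supplies the rank-one form.
\end{enumerate}

Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:mixed} proves the mixed-norm estimate, and Section~\ref{sec:barrier} constructs the auxiliary potential. Section~\ref{sec:two} compares the modulus of continuity of $u$ at two scales. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:proof}. The last section contains the examples and the proof of Corollary~\ref{cor}.

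\section{Preliminary}\label{sec:prelim}
We identify real $(1,1)$-forms with Hermitian forms, and normalize the Riemannian metric so that $\omega$ corresponds to $|v|^2$. For a $(1,0)$-form $\zeta$, write $[\zeta]=\sqrt{-1}\,\zeta\wedge\bar\zeta$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{The cone and the class of potentials}
On $\overline{\Gamma_k}$, put $F(A)=(A^k\wedge\omega^{n-k}/\omega^n)^{1/k}$. Thus \eqref{eq:main} reads $F(\chi_u)=h$. The convex cone $\overline{\Gamma_k}$ contains the semipositive forms. By G{\aa}rding's theorem \cite{Gar59}, $F$ is concave, and for $A,B,A_i\in\overline{\Gamma_k}$,
\begin{equation}\label{eq:garding}
F(A+B)\ge F(A)+F(B),\qquad A_1\wedge\cdots\wedge A_k\wedge\omega^{n-k}\ge0.
\end{equation}
Maclaurin's inequality gives $F(A)\ge(A^n/\omega^n)^{1/n}$ for $A\ge0$. Also $F(\omega+[\zeta])\ge c|\zeta|^{2/k}$.

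Define
\[
\PP=\{P\in C^\infty(X):-1\le P\le0,\ \Pi_P:=\omega+\ddbar P\in\Gamma_k\}.
\]
If $\omega+\ddbar\varphi\in\Gamma_k$ and $\osc\varphi\le C$ with $C\ge1$, then $P=(\varphi-\sup\varphi)/C$ lies in $\PP$, and $F(\Pi_P)\ge F(\omega+\ddbar\varphi)/C$. If $P$ is the average of $P_1,\dots,P_l\in\PP$, then $P\in\PP$ and
\begin{equation}\label{eq:average}
F(\Pi_P+[\zeta])\ge\frac1l\sum_{i=1}^lF(\Pi_{P_i}+[\zeta]).
\end{equation}

\subsection{Auxiliary equations}
We use the following two theorems on a compact connected K\"ahler manifold of dimension $n$.

\begin{theorem}[\cite{Yau78,DK17}]\label{thm:exist}
If $f>0$ is smooth and $\int_Xf\,dV=1$, there is a smooth $\varphi$ with $\omega+\ddbar\varphi\in\Gamma_k$ and $F(\omega+\ddbar\varphi)^k=f$.
\end{theorem}

\begin{theorem}[\cite{Kol98}; see also \cite{GPT23}]\label{thm:kol}
When $k=n$, the oscillation of $\varphi$ in Theorem~\ref{thm:exist} is bounded in terms of $(X,\omega)$, an exponent $q_0>n$, and an upper bound for $\int_Xf\log^{q_0}(e+f)\,dV$. In particular, a bound for $\|f\|_{L^b}$ with $b>1$ suffices.
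\end{theorem}

The next lemma is a version of \cite[Lemma 2.3 and Corollary 2]{GS26b}.

\begin{lemma}\label{lem:MA}
\leavevmode
\begin{enumerate}
\item Let $s>n$. If $H\ge0$ is continuous and $\|H\|_{L^s}\le1$, there is $P\in\PP$ with $F(\Pi_P)\ge c(s)H$.
\item Under Assumption~\ref{ass}, for every $N\ge1$ there are $T=T(N,n,q,K)$ and $P\in\PP$ with $F(\Pi_P)\ge cN(h-T)_+$. Here $c$ is independent of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q_0=(n+q)/2$, and let $g\ge0$ be continuous with $\int_Xg^n\log^{q_0}(e+g)\,dV\le1$. Choose a smooth $\tilde g$ with $g+1\le\tilde g\le g+2$. Solve the Monge--Amp\`ere equation with density $\tilde g^n/\int_X\tilde g^n\,dV$. Theorem~\ref{thm:kol} and Maclaurin's inequality give $P\in\PP$ with $F(\Pi_P)\ge cg$.

For (i), take $g=H/C$. For (ii), take $g=N(h-T)_+$. The integral above is then at most $C(N)K\log^{q_0-q}(e+T)$, which is less than one for large $T$.
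\end{proof}

\subsection{Approximation of solutions}
\begin{lemma}[{\cite[(2.18) and Proposition 3.3]{GS26b}}]\label{lem:approx}
Under Assumption~\ref{ass}, a smooth solution of \eqref{eq:main} satisfies $-M_0\le u\le0$. For every $\eta\in(0,1]$ there is a smooth $\tilde u$ with
\[
\chi_{\tilde u}\in\Gamma_k,\qquad |\tilde u-u|\le\eta,\qquad\|\tilde u\|_{C^2}\le C(\eta).
\]
The constants $M_0\ge1$ and $C(\eta)$ depend only on $X,\omega,\chi,k,q,K$, and in the second case on $\eta$.
\end{lemma}

\subsection{Moving two points}
Let $x,y$ be at distance $d$ less than the injectivity radius, and let $e$ be the unit tangent of the minimal geodesic from $x$ to $y$. Parallel transport along this geodesic is unitary, and we use it to identify $T_yX$ with $T_xX\cong\C^n$. Since $\omega$ is K\"ahler, the complex Hessian of $f\circ\exp_x$ at $0$ is $\ddbar f(x)$ for every smooth $f$.

\begin{lemma}\label{lem:move}
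There is $C_0$, depending only on the curvature, such that the following holds. If $d>0$, $R$ is unitary, and $v\in\C^n$ is sufficiently small, then
\[
d\bigl(\exp_xv,\exp_y(Rv)\bigr)^2\le|de+(R-I)v|^2+C_0d^2|v|^2.
\]
\end{lemma}
\begin{proof}
Let $\sigma:[0,1]\to X$ be the geodesic, and put $V(t)=(1-t)v+tRv$ in a parallel frame. The left side is at most the energy of $t\mapsto\exp_{\sigma(t)}V(t)$. By the first and second variation formulas, this energy equals
\[
\int_0^1\Bigl(|\dot\sigma+\dot V|^2-\langle\mathrm{Rm}(V,\dot\sigma)\dot\sigma,V\rangle\Bigr)dt+O(|v|^3).
\]
Now use $|\dot\sigma|=d$ and $|V|\le|v|$.
\end{proof}

\section{A Hessian equation with density in a mixed norm}\label{sec:mixed}
Put
\[
b_*=\frac{n-1}{k-1}\ge1.
\]
Fix a coordinate unit polydisc $U=\mathbb D\times\mathbb D'\subset\C\times\C^{n-1}$ whose coordinates $z=(z_1,z')$ extend to $3U$. Constants in this section may depend on the chart and on the exponents.

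\begin{lemma}\label{lem:tangent}
Let $b>b_*$, and let $f\ge0$ be continuous on $\overline{\mathbb D'}$ with $\|f\|_{L^b(\mathbb D')}\le1$. There is $\psi\in\PP$ such that $\Pi_\psi\ge\omega/2$ on $X$ and
\begin{equation}\label{eq:tangent}
[\zeta]\wedge\Pi_\psi^{k-1}\wedge\omega^{n-k}\ge c\,|\zeta_1|^2f(z')\,\omega^n
\end{equation}
on $U$, for every $\zeta=\sum_i\zeta_i\,dz_i$.
\end{lemma}
\begin{proof}
Embed $3\mathbb D'$ isometrically in a flat torus of dimension $n-1$. Choose a smooth density $\tilde f\ge1$ on the torus with $\tilde f\ge f^{b_*}$ on $\mathbb D'$ and $\|\tilde f\|_{L^{b/b_*}}\le C$. Solve the Monge--Amp\`ere equation with the normalized density. By Theorem~\ref{thm:kol}, a local potential of the solution is a smooth plurisubharmonic function $\psi'(z')$ on $2\mathbb D'$ with
\[
|\psi'|\le C,\qquad \det(\psi'_{i\bar j})\ge cf^{b_*}\quad\text{on }\mathbb D'.
\]
When $n=2$, this is just the Poisson equation.

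Let $\eta$ be a cutoff function equal to one on $U$ and supported in $2U$. The Cauchy--Schwarz inequality gives
\[
\ddbar(\eta^2e^{\psi'})\ge\eta^2e^{\psi'}\ddbar\psi'-C\omega.
\]
For a small constant $c$, the function $\psi=c\eta^2e^{\psi'}-1$ therefore lies in $\PP$. It satisfies $\Pi_\psi\ge\omega/2$ on $X$ and $\Pi_\psi\ge c\ddbar\psi'$ on $U$.

All forms on the left of \eqref{eq:tangent} are semipositive. Up to a constant, we may thus replace $\Pi_\psi$ by $\ddbar\psi'$ and $\omega$ by the Euclidean form. Diagonalize $\ddbar\psi'$ by a unitary change of $z'$. The resulting expression is a sum of nonnegative multiples of the $|\zeta_i|^2$. The coefficient of $|\zeta_1|^2$ is a fixed positive multiple of the $(k-1)$-th elementary symmetric function of the eigenvalues of $(\psi'_{i\bar j})$. By Maclaurin's inequality, it is at least $c\det(\psi'_{i\bar j})^{1/b_*}\ge cf$.
\end{proof}

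For a function $g\ge0$ on $U$, define
\[
\|g\|_{b,r}=\biggl(\int_{\mathbb D'}\Bigl(\int_{\mathbb D}g^r\Bigr)^{b/r}\biggr)^{1/b}.
\]
The next proof uses De Giorgi's iteration, as in \cite{Kol98}. Sobolev's inequality on complex lines takes the place of a capacity estimate.

\begin{proposition}\label{prop:mixed}
Let $b>b_*$ and $r>1$ be finite. If $g\ge0$ is continuous, has compact support in $U$, and satisfies $\|g\|_{b,r}\le1$, there is $P\in\PP$ with $F(\Pi_P)^k\ge cg$.
\end{proposition}
\begin{proof}
Choose a smooth $\tilde g$ on $X$ with $g+1\le\tilde g\le g+2$, and put $\hat g=\tilde g/\int_X\tilde g\,dV$. Then $cg\le\hat g\le g+2$. Theorem~\ref{thm:exist} gives $\varphi$ with
\[
\Omega:=\omega+\ddbar\varphi\in\Gamma_k,\qquad F(\Omega)^k=\hat g,\qquad\sup_X\varphi=0.
\]
It suffices to bound $\varphi$ from below. Put $E_t=\{\varphi<-t\}$ and $I(t)=\int_{E_t}\hat g\,dV$.

For a set $E$, write $|E|$ for its volume and $a_E(z')$ for the area of the slice of $E\cap U$ over $z'$. Let $b',r'$ be the conjugate exponents. H\"older's inequality gives
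\begin{equation}\label{eq:holder}
\int_Eg\,dV\le C\|a_E^{1/r'}\|_{L^{b'}(\mathbb D')}.
\end{equation}
The right side is bounded by a positive power of $|E|$. Since $\Delta_\omega\varphi\ge-C$, Green's formula gives $|E_t|\le C/t$. Hence $I(t)\to0$ as $t\to\infty$, uniformly in $g$.

\emph{Step 1: an energy inequality.}
Let $t\ge0$ and $0<\ell\le1$, and let $\psi\in\PP$ satisfy $\Pi_\psi\ge\omega/2$. Put
\[
Y=\min\bigl\{1,\ \ell^{-1}(\ell\psi-\varphi-t)_+\bigr\},\qquad
\Omega_1=\omega+\ell\ddbar\psi\ge\ell\,\Pi_\psi.
\]
Then $Y=0$ outside $E_t$, and $Y=1$ on $E:=E_{t+2\ell}$. Integration by parts gives
\[
\int_XY(\Omega^k-\Omega_1^k)\wedge\omega^{n-k}
=\ell\sum_{i=0}^{k-1}\int_X[\partial Y]\wedge\Omega^i\wedge\Omega_1^{k-1-i}\wedge\omega^{n-k}.
\]
Each summand is nonnegative by \eqref{eq:garding}. Keeping the term $i=0$, we obtain
\begin{equation}\label{eq:energy}
\int_X\bigl([\partial Y]+Y\Pi_\psi\bigr)\wedge\Pi_\psi^{k-1}\wedge\omega^{n-k}\le C\ell^{-k}I(t)=:J.
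\end{equation}
With $\psi=0$, Sobolev's inequality on $X$ yields $|E|\le CJ^{n/(n-1)}$.

\emph{Step 2: slicing.}
Fix $b_1\in(b_*,b)$. Then $b_1'>b'$, and $\sigma:=b'/(r'b_1')\in(0,1)$. Take any continuous $f\ge0$ with $\|f\|_{L^{b_1}(\mathbb D')}\le1$, and use the function $\psi$ of Lemma~\ref{lem:tangent} in \eqref{eq:energy}. Apply \eqref{eq:tangent} with $\zeta=\partial Y$ and with $\zeta=dz_1$, noting that $\Pi_\psi\ge c[dz_1]$ on $U$. This gives
\[
\int_{\mathbb D'}f(z')\int_{\mathbb D}\bigl(|\partial_{z_1}Y|^2+Y^2\bigr)\le CJ.
\]
The function $Y$ is real, and $H^1(\mathbb D)$ embeds in $L^{2/\sigma}(\mathbb D)$. The inner integral is therefore at least $c\,a_E(z')^\sigma$. The set $E$ does not depend on $f$, so duality gives $\|a_E^\sigma\|_{L^{b_1'}}\le CJ$. By \eqref{eq:holder} and the choice of $\sigma$,
\[
\int_Eg\,dV\le C\|a_E^\sigma\|_{L^{b_1'}}^{b_1'/b'}\le CJ^{b_1'/b'}.
\]

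\emph{Step 3: iteration.}
Since $I\le1$ and $\hat g\le g+2$, Steps 1 and 2 provide $\nu>0$ such that
\[
I(t+2\ell)\le C\bigl(\ell^{-k}I(t)\bigr)^{1+\nu}\qquad(t\ge0,\ 0<\ell\le1).
\]
Put $t_{i+1}=t_i+2^{1-i}$. Then $I(t_{i+1})\le C2^{ik(1+\nu)}I(t_i)^{1+\nu}$. If $t_0$ is a sufficiently large uniform constant, then $I(t_0)$ is small enough to force $I(t_i)\to0$. As $\hat g>0$, we conclude that $\varphi\ge-t_0-4$.
\end{proof}

\section{Auxiliary potentials with a rank-one term}\label{sec:barrier}
For $n\le s\le\infty$, put
\begin{equation}\label{eq:gamma}
\gamma_1(s)=\frac2k-\frac2s,\qquad\gamma_n(s)=2-\frac{2n}s,\qquad\gamma(s)=\min\{\gamma_1(s),\gamma_n(s)\}.
\end{equation}
The two expressions agree at $s_*=kb_*\ge n$. One has $\gamma(s)=\gamma_1(s)$ for $s\ge s_*$, and $\gamma(s)=\gamma_n(s)$ for $s\le s_*$.

\begin{proposition}\label{prop:barrier}
Let $n<s<\infty$ and $0<\gamma<\gamma(s)$. For every continuous $H\ge0$ with $\|H\|_{L^s}\le1$, there is $P\in\PP$ such that
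\begin{equation}\label{eq:barrier}
F(\Pi_P+[\zeta])\ge c\,|\zeta|^\gamma H
\end{equation}
at every point of $X$ and for every $(1,0)$-form $\zeta$. The constant $c$ depends only on $X,\omega,k,s,\gamma$.
\end{proposition}
\begin{proof}
\emph{Step 1: the case $s>s_*$.}
By a partition of unity and \eqref{eq:average}, we may assume that $H$ has compact support in a polydisc $U$ as in Section~\ref{sec:mixed}. Any coordinate can play the role of $z_1$. Averaging once more, it suffices to prove \eqref{eq:barrier} with $|\zeta_1|$ in place of $|\zeta|$.

Put $t=k\gamma/2$, so that $0<t<1-k/s$. Define
\[
m(z')=\Bigl(1+\int_{\mathbb D}H^s\Bigr)^{1/s},\qquad
g=\Bigl(\frac H{m^t}\Bigr)^{\frac k{1-t}},\qquad
b=\frac sk>b_*,\qquad r=\frac{s(1-t)}k>1.
\]
Then $\|m^k\|_{L^b(\mathbb D')}\le C$, and on each slice
\[
\Bigl(\int_{\mathbb D}g^r\Bigr)^{1/r}\le m^{\frac sr-\frac{tk}{1-t}}=m^k.
\]
Thus $\|g\|_{b,r}\le C$. Proposition~\ref{prop:mixed} gives $P_1\in\PP$ with $F(\Pi_{P_1})\ge cg^{1/k}$. Lemma~\ref{lem:tangent}, applied to $m^k/C$, gives $\psi\in\PP$ with $F(\Pi_\psi+[\zeta])\ge c|\zeta_1|^{2/k}m$ on $U$. For $P=(P_1+\psi)/2$, we obtain
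\[
F(\Pi_P+[\zeta])\ge c\bigl(g^{1/k}\bigr)^{1-t}\bigl(|\zeta_1|^{2/k}m\bigr)^t=c\,|\zeta_1|^\gamma H.
\]

\emph{Step 2: the case $n<s\le s_*$.}
Take $n<s_0<s$ and $s_1>s_*$, and define $t\in(0,1)$ by $1/s=(1-t)/s_0+t/s_1$. The function $\gamma_n$ is affine in $1/s$ and vanishes at $s=n$. Hence $t\gamma(s_1)\to\gamma(s)$ as $s_0\downarrow n$ and $s_1\downarrow s_*$. Choose $s_0,s_1$ so that $\gamma/t<\gamma(s_1)$.

Put $H_i=H^{s/s_i}$, so that $\|H_i\|_{L^{s_i}}\le1$ and $H=H_0^{1-t}H_1^t$. Apply Lemma~\ref{lem:MA}(i) to $H_0$, and apply Step 1 to $H_1$ with exponent $\gamma/t$. The average $P$ of the two potentials satisfies
\[
F(\Pi_P+[\zeta])\ge cH_0^{1-t}\bigl(|\zeta|^{\gamma/t}H_1\bigr)^t=c\,|\zeta|^\gamma H.\qedhere
\]
\end{proof}

\section{A two-scale estimate}\label{sec:two}
Let $u$ solve \eqref{eq:main} under Assumption~\ref{ass}. Its modulus of continuity is
\[
\mu(t)=\max\{u(y)-u(x):d(x,y)\le t\}.
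\]
This function is continuous, nondecreasing and subadditive. In particular,
\begin{equation}\label{eq:subadd}
\mu(t)\le M_0,\qquad\mu(t)\le(1+t/\varrho)\,\mu(\varrho)\quad(t,\varrho>0).
\end{equation}
The following proposition bounds the average slope of $u$ at a scale $\tau$, provided that the average slope at some scale $\varrho$ is much smaller.

\begin{proposition}\label{prop:two}
Let $n<s<\infty$, $0<\gamma<\gamma(s)$ and $\frac12\le\alpha\le1$. There are $\varepsilon\in(0,\frac14)$ and $C$, depending only on these numbers and on $X,\omega,\chi,k,q,K$, with the following property. Let $\tau,\varrho>0$, and put $\delta=\mu(\tau)$ and $G=\delta/\tau$. Suppose that
\begin{enumerate}
\item $\mu(t)\le2\delta(t/\tau)^\alpha$ for every $t>0$;
\item $\mu(\varrho)\le\varepsilon G\varrho$;
\item $H\ge0$ is continuous and $|h(x)-h(y)|\le(d(x,y)+\tau)(H(x)+H(y))$ for all $x,y\in X$.
\end{enumerate}
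Then
\[
G\le C\bigl(1+\varrho^\gamma\|H\|_{L^s}\bigr).
\]
\end{proposition}

\begin{proof}
We choose constants in the order $a,\beta,\vartheta,c_1,\varepsilon,N$, and may assume that $G$ is large in terms of all of them. Adding a small positive constant to $H$, we may also assume that $H>0$.

Replacing $\varrho$ by $\min\{\varrho,M_0/(\varepsilon G)\}$ preserves (ii) and strengthens the conclusion. We therefore assume $\delta_2:=\varepsilon G\varrho\le M_0$. By \eqref{eq:subadd} and (ii), $\delta\le\delta_2+\varepsilon\delta$. Consequently,
\begin{equation}\label{eq:scales}
\delta\le2\delta_2,\qquad\tau\le\varrho\le\frac{M_0}{\varepsilon G},\qquad\tau\le\frac{M_0}G.
\end{equation}

\emph{Step 1: the test function.}
With $C_0$ as in Lemma~\ref{lem:move}, choose $a\ge1$ such that
\begin{equation}\label{eq:a}
a\chi-(6C_0+10)\omega\in\Gamma_k.
\end{equation}
Put $\beta=2(a+6)^2+1$, and let $\tilde u$ be given by Lemma~\ref{lem:approx} with $\eta=1/\beta$. Choose a uniform $\vartheta\in(0,\frac14]$ with $\vartheta(8a\sup_X|\partial\tilde u|)^2\le1$, and define
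\[
f(t)=\alpha t+\vartheta\sqrt{1+t^2}.
\]
Then $\frac14\le f'\le\frac54$ and $0<f''\le\vartheta$.

Let $P$ be the average of three elements of $\PP$: the potential of Proposition~\ref{prop:barrier} for $H/\|H\|_{L^s}$, the potential of Lemma~\ref{lem:MA}(ii), and $0$. Writing $\Pi=\Pi_P$, we have
\begin{equation}\label{eq:P}
F(\Pi+[\zeta])\ge c\Bigl(|\zeta|^\gamma\frac H{\|H\|_{L^s}}+N(h-T)_++|\zeta|^{2/k}\Bigr),
\end{equation}
where $T$ depends on $N$ and $c$ does not. Until the last step we use only that $P\in\PP$.

Put $\delta_1=c_1\delta$, where $c_1\le\frac14$ is small enough that $c_1M_0\le1/\beta$. Then $\delta_1\le\delta_2$ and $(a+6)\delta_1\le1$. Define
\[
u_-=u-\delta_1P,\qquad u_+=u+\delta_1P,\qquad u_*=u+\delta_2P.
\]
Following \cite{GS26a,GS26b}, we use the weight
\[
\xi=-au_-+\beta w_0^2,\qquad w_0=\tilde u-u_-+\frac2\beta\in\Bigl[0,\frac3\beta\Bigr].
\]
Put $b=2\beta w_0\in[0,6]$. Note that $\osc\xi\le aM_0+10$.

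The larger scale enters through the continuous function
\[
w(x)=\max_{z\in X}\biggl\{\frac{u_*(z)-u_-(x)}{\delta_2}-2\sqrt{1+\frac{d(x,z)^2}{\varrho^2}}\biggr\}.
\]
Since $P\le0$, \eqref{eq:subadd} and (ii) bound the expression in braces by $1+t-2\sqrt{1+t^2}$, where $t=d(x,z)/\varrho$. At $z=x$ it is at least $-4$. Hence $-4\le w\le0$, and every maximizing point $z$ satisfies
\begin{equation}\label{eq:z}
d(x,z)\le5\varrho,\qquad|\nabla u_*(z)|\le2\delta_2/\varrho=2\varepsilon G.
\end{equation}
Put $\Lambda=e^w/8$. On the set of pairs where $\Delta(x,y):=u_+(y)-u_-(x)$ is positive, define
\[
Z(x,y)=\log\Delta(x,y)-f\Bigl(\log\frac{d(x,y)}\tau\Bigr)+\xi(x)+\Lambda(x).
\]

\emph{Step 2: location of the maximum.}
Since $\Delta\le u(y)-u(x)$, condition (i) gives
\[
Z\le\log(2\delta)-\vartheta\bigl|\log(d(x,y)/\tau)\bigr|+\max(\xi+\Lambda).
\]
At a pair realizing $\mu(\tau)$, one has $\Delta\ge\delta/2$ and $d\le\tau$. There $Z\ge\log(\delta/2)-1+\min(\xi+\Lambda)$. It follows that $Z$ attains its maximum at a pair $(x,y)$ for which $d=d(x,y)$ and $\Delta=\Delta(x,y)$ satisfy
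\begin{equation}\label{eq:pin}
C_1^{-1}\tau\le d\le C_1\tau,\qquad C_1^{-1}\delta\le\Delta\le C_1\delta,\qquad\Delta\le M_0.
\end{equation}
Here $C_1$ depends only on $a,\vartheta,M_0$. We also require $c_1\le1/C_1$, so that $\delta_1\le\Delta$. Fix a point $z$ realizing $w(x)$. For large $G$, both $y$ and $z$ lie well within the injectivity radius of $x$.

In Steps 3 and 4, the constants $C$ and those in $O(\cdot)$ are independent of $c_1,\varepsilon,N$ and $G$.

\emph{Step 3: first-order conditions.}
Identify $T_yX$ and $T_zX$ with $T_xX$ by parallel transport. Let $e$ be the unit vector at $x$ pointing to $y$, and put $e^*=\langle\,\cdot\,,e\rangle$. Write $f'$ for $f'(\log(d/\tau))$. Varying $y$ alone gives
\begin{equation}\label{eq:y}
\partial u_+(y)=G_1e^*,\qquad G_1=\frac{\Delta f'}{2d}\in[G/C,\ CG].
\end{equation}

We now move all three points. The motion of $y$ includes a small unitary rotation, which cancels the part of $\partial\tilde u$ orthogonal to $e$. Let $\lambda=\langle\,\cdot\,,\lambda^\sharp\rangle$ be the linear form with
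\[
\lambda(e)=0,\qquad\tfrac12f'\lambda=-a\,\partial\tilde u(x)\quad\text{on }e^\perp.
\]
Then $\vartheta|\lambda|^2\le1$. The map $Sv=d\bigl(\lambda(v)e-e^*(v)\lambda^\sharp\bigr)$ is skew-Hermitian, so $R=\exp S$ is unitary. Put $B=(R-I)/d=S/d+O(d)$. For small $v\in\C^n$, consider
\[
x(v)=\exp_xv,\qquad y(v)=\exp_y(Rv),\qquad z(v)=\exp_zv.
\]
Lemma~\ref{lem:move} gives
\[
d(x(v),y(v))^2\le\rho(v)^2:=d^2\bigl(|e+Bv|^2+C_0|v|^2\bigr),\qquad
d(x(v),z(v))^2\le d(x,z)^2(1+C_0|v|^2).
\]
The second inequality is trivial if $z=x$.

Substitute $x(v),y(v),z(v)$ in $Z$ and in the expression defining $w$, and replace the two distances by these upper bounds. This can only decrease $Z$, and it does not change the value at $v=0$. The resulting smooth function of $v$ therefore has a local maximum at $0$. From now on, $\Delta,f,\xi,w_0,w,\Lambda$ denote the corresponding smooth functions of $v$, and all derivatives are taken at $v=0$.

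Let $(Bv)^\perp$ be the component of $Bv$ orthogonal to $e$. Then
\[
\partial\log\rho=\tfrac12e^*\circ B=\tfrac12\lambda+O(d),\qquad
(\ddbar\log\rho)(v)=\tfrac12\bigl(|(Bv)^\perp|^2+C_0|v|^2\bigr),
\]
and $(Bv)^\perp=-e^*(v)\lambda^\sharp+O(d|v|)$. Since $d\le C/G$, for large $G$ we obtain
\begin{equation}\label{eq:f}
\partial f+a\,\partial\tilde u=O(1)\,e^*+O(d),\qquad
\ddbar f\le(C_0+1)\omega+C[e^*],
\end{equation}
where the $O(1)$ is a scalar. Also $\partial\xi=(a+b)\partial w_0-a\,\partial\tilde u$. The first-order condition is thus
\begin{equation}\label{eq:first}
\frac{\partial\Delta}\Delta=(\partial f+a\,\partial\tilde u)-(a+b)\,\partial w_0-\Lambda\,\partial w.
\end{equation}
On the other hand, \eqref{eq:y} gives $\partial\Delta=G_1e^*\circ R-\partial\tilde u+\partial w_0$, and $G_1|R-I|\le CGd\le C$. Hence
\begin{equation}\label{eq:e}
G_1e^*=-\bigl(1+(a+b)\Delta\bigr)\partial w_0-\Delta\Lambda\,\partial w+O(1).
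\end{equation}
This identity has two consequences. First,
\begin{equation}\label{eq:eabsorb}
[e^*]\le CG^{-2}\bigl([\partial w_0]+[\partial w]+\omega\bigr).
\end{equation}
Second, $\delta_2\,\partial w=\partial u_*(z)-\partial\tilde u+\partial w_0$. Use this to eliminate $\partial w_0$ from \eqref{eq:e}. By \eqref{eq:z} and $\Delta\le2C_1\delta_2$, we get
\[
G\le C\bigl(\delta_2|\partial w|+\varepsilon G+1\bigr).
\]
We now fix $\varepsilon$ so small that this implies $\delta_2|\partial w|\ge\varepsilon G$ for large $G$. That is,
\begin{equation}\label{eq:large}
|\partial w|\ge1/\varrho.
\end{equation}

\emph{Step 4: the second-order condition.}
Write $A_x,A_y,A_z$ for the values of $\chi_u$ at $x,y,z$, pulled back to $\C^n$ by the unitary differentials of $x(v),y(v),z(v)$. Define $\Pi_x,\Pi_y,\Pi_z$ in the same way. At the maximum,
\begin{equation}\label{eq:second}
0\ge\frac{\ddbar\Delta}\Delta-\Bigl[\frac{\partial\Delta}\Delta\Bigr]-\ddbar f+\ddbar\xi+\Lambda\ddbar w+\Lambda[\partial w].
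\end{equation}
The pullbacks of $\chi$ at $y$ and $z$ differ from $\chi(x)$ by $O(d)$ and $O(\varrho)$. Moreover, $d/\Delta\le C/G$ and $\varrho/\delta_2=1/(\varepsilon G)$. For large $G$, it follows that
\begin{align*}
\frac{\ddbar\Delta}\Delta&\ge\frac{A_y-A_x}\Delta+\frac{\delta_1}\Delta(\Pi_x+\Pi_y)-3\omega,\\
\ddbar\xi&\ge a\chi+b\chi_{\tilde u}-(a+b)A_x+(a+b)\delta_1\Pi_x+2\beta[\partial w_0]-\omega,\\
\ddbar w&\ge\frac{A_z-A_x}{\delta_2}+\Pi_z+\frac{\delta_1}{\delta_2}\Pi_x-(5C_0+3)\omega.
\end{align*}
The last line uses $d(x,z)\le5\varrho$. By \eqref{eq:f} and \eqref{eq:first},
\[
\Bigl[\frac{\partial\Delta}\Delta\Bigr]\le4(a+6)^2[\partial w_0]+4\Lambda^2[\partial w]+C[e^*]+\omega.
\]
We have $e^{-4}/8\le\Lambda\le1/8$, so $4\Lambda^2\le\Lambda/2$. By \eqref{eq:eabsorb}, for large $G$ the terms $C[e^*]$ here and in \eqref{eq:f} are together at most $[\partial w_0]+\frac14\Lambda[\partial w]+\omega$.

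Insert these inequalities in \eqref{eq:second}. The coefficient of $[\partial w_0]$ is $2\beta-4(a+6)^2-1>0$, and that of $[\partial w]$ is at least $\Lambda/4$. The negative multiples of $\omega$ add up to at most $6C_0+10$, so \eqref{eq:a} absorbs them. We obtain
\begin{equation}\label{eq:matrix}
\Bigl(\frac1\Delta+\frac\Lambda{\delta_2}+a+b\Bigr)A_x
=\frac{A_y}\Delta+\frac\Lambda{\delta_2}A_z+c\sum_{o\in\{x,y,z\}}\bigl(\Pi_o+[\partial w]\bigr)+Q,
\qquad Q\in\overline{\Gamma_k},
\end{equation}
where the sum has three terms and $c=\min\{c_1/C_1,\ e^{-4}/96\}$.

\emph{Step 5: conclusion.}
Apply $F$ to \eqref{eq:matrix}. By \eqref{eq:garding} and unitary invariance,
\[
c\sum_oF\bigl(\Pi_o+[\partial w]\bigr)\le\frac{h(x)-h(y)}\Delta+\Lambda\,\frac{h(x)-h(z)}{\delta_2}+(a+6)h(x).
\]
Put $\Sigma=H(x)+H(y)+H(z)>0$. By (iii), \eqref{eq:scales}, \eqref{eq:z} and \eqref{eq:pin}, the first two terms on the right are at most $C\Sigma/G$. Here $C$ may depend on $\varepsilon$. Using \eqref{eq:P} and \eqref{eq:large} on the left gives
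\[
c\Bigl(\frac{\varrho^{-\gamma}\Sigma}{\|H\|_{L^s}}+N(h(x)-T)_++\varrho^{-2/k}\Bigr)\le\frac{C\Sigma}G+(a+6)h(x),
\]
with $c$ and $C$ independent of $N$. Choose $N$ with $cN\ge a+6$; this fixes $T$. For large $G$, \eqref{eq:scales} gives $c\varrho^{-2/k}\ge(a+6)T$. The term $(a+6)h(x)$ is then absorbed, and division by $\Sigma$ yields $G\le C\varrho^\gamma\|H\|_{L^s}$.
\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:upper}}{1.1}}\label{sec:proof}
Write $D=D_p$. We first record an interpolation inequality for differences of $h$.

\begin{lemma}\label{lem:interp}
Let $0<\kappa\le1$, and define $s$ by $1/s=(1-\kappa)/n+\kappa/p$. Under Assumption~\ref{ass}, there is a continuous $H_\kappa\ge0$ such that $\|H_\kappa\|_{L^s}\le CD^\kappa$ and
\[
|h(x)-h(y)|\le d(x,y)^\kappa\bigl(H_\kappa(x)+H_\kappa(y)\bigr)\qquad(x,y\in X).
\]
\end{lemma}
\begin{proof}
If $p=\infty$, take $H_\kappa=D^\kappa h^{1-\kappa}$. Suppose that $p<\infty$. Let $\MM$ be a large fixed multiple of the centered Hardy--Littlewood maximal function of $|\nabla h|$. It is continuous because $|\nabla h|$ is, and $\|\MM\|_{L^p}\le CD$. The pointwise Sobolev inequality \cite[Theorem 3.2]{HK00} states that
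\[
|h(x)-h(y)|\le d(x,y)\bigl(\MM(x)+\MM(y)\bigr).
\]
Put $\Phi=h^n+(\MM/D)^p$, so that $\int_X\Phi\,dV\le C$. If $\Phi(x)\ge\Phi(y)$, then
\[
|h(x)-h(y)|\le\min\bigl\{\Phi(x)^{1/n},\ 2D\,d(x,y)\,\Phi(x)^{1/p}\bigr\}\le2D^\kappa d(x,y)^\kappa\,\Phi(x)^{1/s}.
\]
Take $H_\kappa=2D^\kappa\Phi^{1/s}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that $u$ is not constant. Since $p>n$, we have $\theta<1$. Choose $\kappa$ with $\theta<\kappa<\min\{\theta',1\}$, and let $s\in(n,p)$ be as in Lemma~\ref{lem:interp}. Then
\[
\kappa+\gamma_1(s)=\kappa\Bigl(1+\frac2n-\frac2p\Bigr)+\frac2k-\frac2n,\qquad
\kappa+\gamma_n(s)=\kappa\Bigl(3-\frac{2n}p\Bigr).
\]
Both numbers exceed one, because $\kappa>\theta_1$ and $\kappa>\theta_n$. Thus $\gamma:=1-\kappa$ satisfies $0<\gamma<\gamma(s)$. Fix $\alpha\in[\frac12,1)$ with $\kappa+(1-\alpha)/\gamma\le\theta'$.

\emph{Step 1: a H\"older bound.}
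Since $u$ is smooth, $L=\sup_{t>0}\mu(t)/t^\alpha$ is attained at some $\tau\in(0,\operatorname{diam}X]$. We apply Proposition~\ref{prop:two} at this scale, where $G=L\tau^{\alpha-1}$. Condition (i) holds by the choice of $\tau$. Condition (ii) holds with $\varrho=\varepsilon^{-1/(1-\alpha)}\tau$. Since $d^\kappa\le\tau^{\kappa-1}(d+\tau)$, condition (iii) holds with $H=\tau^{\kappa-1}H_\kappa$. Therefore
\[
L\tau^{\alpha-1}\le C\bigl(1+\tau^{\gamma+\kappa-1}D^\kappa\bigr)\le CD^\kappa,
\]
and hence
\begin{equation}\label{eq:holderbound}
\mu(t)\le CD^\kappa t^\alpha\qquad(t>0).
\end{equation}

\emph{Step 2: the gradient bound.}
Choose $\tau>0$ so small that $G=\mu(\tau)/\tau\ge\frac12\|\nabla u\|_{L^\infty}$. Condition (i) of Proposition~\ref{prop:two} then holds with exponent one. Let $\varepsilon$ be the constant for this exponent. Condition (iii) holds with $H=H_1$, and $\|H_1\|_{L^s}\le\|H_1\|_{L^p}\le CD$.

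Put $\varrho=D^{-1/\gamma}$. If $\mu(\varrho)\le\varepsilon G\varrho$, the proposition gives $G\le C(1+\varrho^\gamma D)\le C$. Otherwise, \eqref{eq:holderbound} gives
\[
G\le\frac{\mu(\varrho)}{\varepsilon\varrho}\le CD^{\kappa+(1-\alpha)/\gamma}\le CD^{\theta'}.
\]
In both cases the theorem follows.
\end{proof}

\section{Optimality of the exponent}\label{sec:examples}
The examples below are localized versions of the singular functions of Pogorelov type used in the regularity theory of the complex Monge--Amp\`ere equation; compare \cite{Blo99}. We first make the background form nearly vanish on a ball. A singularity along a hypersurface in this ball then produces little Hessian mass.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By \eqref{eq:theta} and \eqref{eq:gamma},
\begin{equation}\label{eq:thetaj}
\theta_j=\frac{1-\gamma_j(n)}{1+\gamma_j(p)-\gamma_j(n)},\qquad j\in\{1,n\},
\end{equation}
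and $\gamma_j(n)<1$. Choose $j$ with $\theta_j=\theta$.

\emph{Step 1: the potentials.}
There are a coordinate ball $B$, centered at $0$ and of radius at most $\frac12$, and a smooth $u_0$ such that
\[
\omega_0:=\omega+\ddbar u_0\ge0\quad\text{on }X,\qquad\omega_0=0\quad\text{on }B.
\]
Indeed, take a local potential $\phi=|z|^2+O(|z|^3)$ of $\omega$. Let $\Theta$ be smooth, convex and nondecreasing, constant near $0$, and equal to the identity beyond a small positive number. Extend $u_0=\Theta(\phi)-\phi$ by zero.

Fix a cutoff function $\eta$ supported in $B$ and equal to one near $0$. Fix $s\in(n,p)$ and $\nu>0$ with $\gamma_j(s)+\nu<1$. For small $r>0$, put
\[
\rho^2=r^2+\sum_{i\le j}|z_i|^2,\qquad\omega'=\sum_{i\le j}[dz_i],\qquad t=r^{\gamma_j(s)}\ge r,\qquad
u=(1-t)u_0+c_0t\,\eta^2\rho^\nu.
\]
The form $\ddbar\rho^\nu$ is comparable to $\rho^{\nu-2}\omega'$, and $[\partial\rho^\nu]\le C\rho^{\nu-2}\omega'$. Let $A=\omega+\ddbar u$. If $c_0>0$ is small, independently of $r$, the Cauchy--Schwarz inequality gives
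\begin{equation}\label{eq:comparable}
C^{-1}t\,\omega_r\le A\le Ct\,\omega_r\quad\text{on }B,\qquad\omega_r:=\omega+\eta^2\rho^{\nu-2}\omega'.
\end{equation}
Outside $B$, one has $A=(1-t)\omega_0+t\omega$. Thus $A>0$ on $X$. After subtracting a constant, $u$ solves \eqref{eq:main} with $h=F(A)$.

\emph{Step 2: the size of $h$.}
Outside $B$, the function $h$ is bounded in terms of $(X,\omega)$. On $B$, at most $j$ eigenvalues of $\omega_r$ are unbounded. Hence $h\le Ct\rho^{-2/k}$ if $j=1$, and $h\le Ct\rho^{-2}$ if $j=n$. Integration gives
\begin{equation}\label{eq:hnorm}
\|h\|_{L^\sigma(B)}\le C_\sigma\,r^{\gamma_j(s)-\gamma_j(\sigma)}\qquad(n<\sigma\le\infty).
\end{equation}
For $n<\sigma<s$, this tends to zero with $r$. Thus Assumption~\ref{ass} holds for all small $r$, with $K$ depending only on $X,\omega,q$.

\emph{Step 3: the size of $\nabla h$.}
We claim that every first coordinate derivative $A'$ of $A$ satisfies $\pm A'\le(C/r)A$. Outside $B$, this follows from $|A'|\le C$ and $A\ge r\omega$.

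On $B$, write $v'=(v_1,\dots,v_j)$ for the first $j$ components of a vector $v$. Expanding the third derivatives of $\eta^2\rho^\nu$ gives
\[
|A'(v)|\le Ct\bigl(\eta^2\rho^{\nu-3}|v'|^2+\eta\rho^{\nu-2}|v'||v|+\rho^{\nu-1}|v|^2\bigr)\le\frac{Ct}r\,\omega_r(v).
\]
Together with \eqref{eq:comparable}, this proves the claim.

On positive forms, $F$ is increasing and homogeneous of degree one in $A$. It is decreasing and homogeneous of degree $-1$ in $\omega$. The claim therefore implies $|\nabla h|\le Ch/r$. By \eqref{eq:hnorm} and $s<p$,
\[
D_p\le C\,r^{-(1+\gamma_j(p)-\gamma_j(s))}.
\]

\emph{Step 4: the size of $\nabla u$.}
At the point $(r,0,\dots,0)$, one has $|\nabla\rho^\nu|\ge cr^{\nu-1}$. For small $r$, it follows that
\[
\|\nabla u\|_{L^\infty}\ge c\,r^{-(1-\nu-\gamma_j(s))}.
\]
By \eqref{eq:thetaj}, the quotient
\[
\frac{1-\nu-\gamma_j(s)}{1+\gamma_j(p)-\gamma_j(s)}
\]
tends to $\theta$ as $s\downarrow n$ and $\nu\downarrow0$. Choose $s$ and $\nu$ so that it exceeds $\theta'$, and let $r\to0$.
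\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Put $x=1-n/p\in(0,1]$ and $\kappa_0=2/k-2/n\ge0$. The power in \eqref{eq:GS} is $(1+2x/k)^{-1}$. It exceeds $\theta_n=(1+2x)^{-1}$, since $k\ge2$. Moreover, $\theta_1=(1-\kappa_0)/(1+2x/n)$, and
\[
\Bigl(1+\frac{2x}n\Bigr)-(1-\kappa_0)\Bigl(1+\frac{2x}k\Bigr)=\kappa_0\Bigl(1-x+\frac{2x}k\Bigr).
\]
The right side vanishes if $k=n$ and is positive if $k<n$. In the first case the power in \eqref{eq:GS} equals $\theta$, and Theorem~\ref{thm:lower} gives (i). In the second case it is strictly larger than $\theta$, and Theorem~\ref{thm:upper} gives (ii).
\end{proof}

\end{document}
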